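\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ck}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}

\title{Fractional covers and colorings of separated $d$-intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon [Piercing $d$-intervals, {\em Discrete Comput. Geom.} \textbf{19}] proved in 1998 that every hypergraph of $d$-intervals satisfies $\tau^*\le 2d\nu$, and a greedy argument colors its edges with at most $2d\Delta$ colors. Aharoni, Kaiser and Zerbib conjectured that for separated $d$-intervals the factor $2d$ can be replaced by $d$ in both bounds. We show that both conjectures fail for every $d\ge 3$, and that no factor smaller than $2d-2$ works. We also solve the three-part Nordhaus--Gaddum problem for treewidth: if $K_n$ is decomposed into three graphs, then the least possible sum of their treewidths is $3n/4+O(1)$.

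The counterexamples are blow-ups of star decompositions. The bound for three graphs comes from Brouwer's theorem and a continuous way of cutting a tree at two points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $d$ disjoint line segments $T_1,\dots,T_d$. A \emph{separated $d$-interval} is a set $e=e_1\cup\dots\cup e_d$, where each $e_i$ is a non-empty closed subinterval of $T_i$, possibly a single point. We view a finite family $H$ of such sets as a hypergraph, with the points as vertices and the members of $H$ as edges. Its \emph{maximum degree} $\Delta(H)$ is the largest number of edges through one point.

\begin{definition}
A matching is a set of pairwise disjoint edges. The matching number $\nu(H)$ is the largest size of a matching, and the edge chromatic number $\chi_e(H)$ is the least number of matchings whose union is $H$. We call $H$ intersecting if $\nu(H)=1$.
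\end{definition}

\begin{definition}
A cover is a set of points meeting every edge, and $\tau(H)$ is the least size of a cover. A fractional cover is a finitely supported non-negative function on the points with sum at least $1$ on every edge, and $\tau^*(H)$ is the least total value of a fractional cover.
\end{definition}

Summing the constraints of a fractional cover over all the edges gives
\begin{equation}\label{eq:count}
\tau(H)\ge\tau^*(H)\ge \frac{|H|}{\Delta(H)}.
\end{equation}

Tardos~\cite{tardos} proved that $\tau\le 2\nu$ for $d=2$, and Kaiser~\cite{kaiser} proved that $\tau\le (d^2-d)\nu$ for all $d\ge 2$. Both proofs are topological. Alon~\cite{alon} obtained a slightly weaker bound by an elementary argument, whose main step is
\begin{equation}\label{eq:alon}
\tau^*(H)\le 2d\,\nu(H).
\end{equation}
The greedy argument of Gy\'arf\'as~\cite{gyarfas}, see also~\cite{split,akz}, gives for $\Delta(H)\ge 2$ that
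\begin{equation}\label{eq:greedy}
\chi_e(H)\le 2d\,(\Delta(H)-1).
\end{equation}
These two inequalities also hold when the $d$ intervals of each edge lie on one common line, and in that setting the factor $2$ is known to be needed~\cite{split}. Aharoni, Kaiser and Zerbib conjectured that separation removes it.

\begin{conj}[\cite{akz}]\label{conj:akz}
Every hypergraph $H$ of separated $d$-intervals satisfies
\[ \tau^*(H)\le d\,\nu(H)\qquad\text{and}\qquad \chi_e(H)\le d\,\Delta(H). \]
\end{conj}

We disprove both inequalities, and show that the factor $2d$ in~\eqref{eq:alon} and~\eqref{eq:greedy} is within $2$ of the best possible.

\begin{thm}\label{thm:main}
For all $d\ge 3$ and $\Delta\ge 2$ there is an intersecting hypergraph $H$ of separated $d$-intervals with maximum degree $\Delta$ such that
\[ \tau^*(H)\ge (2d-2)\Big(1-\frac1\Delta\Big)\qquad\text{and}\qquad \chi_e(H)=(2d-2)(\Delta-1). \]
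\end{thm}

Thus both parts of Conjecture~\ref{conj:akz} fail whenever $(d-2)\Delta>2d-2$, which includes all $d\ge 3$ and $\Delta\ge 5$. The version of the first part with weights on the edges fails as well, since it contains the unweighted one.

Intersecting hypergraphs are closely tied to a second problem.

\begin{definition}
Let $f_r(n)$ be the minimum of $\tw(G_1)+\dots+\tw(G_r)$ over all decompositions of the edge set of $K_n$ into spanning subgraphs $G_1,\dots,G_r$, where $\tw$ denotes treewidth.
\end{definition}

Joret and Wood~\cite{joretwood} proved that $f_2(n)=n-2$. For $r\ge 3$, Hogben, Lin and Young~\cite{hly} showed that $f_r(n)/n$ lies asymptotically between $r-\sqrt{r^2-r}$ and $3/4$. For $r=3$ this is the range from about $0.55$ to $0.75$. We show that the upper end is the truth for $r=3$, and we treat every triple of widths.

\begin{thm}\label{thm:three}
Let $k_1\ge k_2\ge k_3\ge 1$ be integers, and let $N$ be the largest $n$ for which $K_n$ is the union of three graphs $G_1,G_2,G_3$ with $\tw(G_i)\le k_i$. Then
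\[ k_1+k_2+2k_3\le N\le k_1+k_2+2k_3+4. \]
Moreover, $\frac34 n-3\le f_3(n)\le 3\lceil n/4\rceil$ for every $n$.
\end{thm}

For large $r$ the truth is near the lower end.

\begin{thm}\label{thm:many}
For all $r\ge 3$ and $n\ge 1$,
\[ \Big(\frac12+\frac1{8r}\Big)n-1\le f_r(n)\le r\Big\lceil \frac{n}{2r-2}\Big\rceil . \]
\end{thm}

The lower bound in Theorem~\ref{thm:many} is the edge count of~\cite{hly}. The upper bound is new for $r\ge 4$, and shows that the leading constant is $1/2+\Theta(1/r)$. Our construction blows up the decomposition of a complete graph into star forests due to Akiyama and Kano~\cite{akiyamakano}. For $d=3$ it is essentially the decomposition behind the bound $3/4$ of~\cite{hly}. That example therefore already contradicts Conjecture~\ref{conj:akz} for $d=3$, although we have not seen this pointed out.

In Section~\ref{sec:trees} we translate between hypergraphs and decompositions of $K_n$. Section~\ref{sec:stars} contains the construction and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:core} we study the core of a measure on a tree, and in Section~\ref{sec:cover} we use it to cover intersecting hypergraphs on three trees by four points (Theorem~\ref{thm:four}). Theorems~\ref{thm:three} and~\ref{thm:many} are deduced in Section~\ref{sec:proof}.

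\section{Separated $d$-trees and decompositions of a complete graph}\label{sec:trees}

We regard a finite tree with at least one edge as a metric space in which the edges are segments of total length $1$. A \emph{subtree} is a non-empty closed connected subset. We write $[p,q]$ for the arc between two points and $(p,q)$ for that arc without its ends. The components of $T\setminus\{p\}$ are the \emph{branches} of $T$ at $p$.

\begin{definition}
Given disjoint trees $T_1,\dots,T_d$, a separated $d$-tree is a set $e=e_1\cup\dots\cup e_d$, where $e_i$ is a subtree of $T_i$.
\end{definition}

The terminology of Section~\ref{sec:intro} applies to finite families of separated $d$-trees, and we allow repeated edges.

\begin{obs}\label{obs:translate}
Let $k_1,\dots,k_d$ be non-negative integers.
\begin{enumerate}[(i)]
\item If $K_n=G_1\cup\dots\cup G_d$ and $\tw(G_i)\le k_i$ for all $i$, then there is an intersecting hypergraph of $n$ separated $d$-trees in which every point of $T_i$ lies in at most $k_i+1$ edges.
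\item Conversely, if such a hypergraph exists, then $K_n$ has a decomposition into graphs $G_i$ with $\tw(G_i)\le k_i$.
\end{enumerate}
\end{obs}

\begin{proof}
For (i), take a tree-decomposition of $G_i$ of width at most $k_i$, on a tree $T_i$ with at least one edge. The $i$th part of the edge corresponding to a vertex $v$ is the subtree spanned by the nodes whose bags contain $v$. Every two vertices are adjacent in some $G_i$, and then their subtrees in $T_i$ meet. A subtree of this form that contains an interior point of a tree edge contains both ends of that edge. Hence the degrees are bounded by the bag sizes.

For (ii), subdivide $T_i$ so that every subtree $e_i$ is spanned by nodes. Give each node the bag of all edges of the hypergraph through it. This is a tree-decomposition of width at most $k_i$ of the intersection graph of the $i$th parts. These $d$ intersection graphs cover $K_n$, and deleting edges that are covered more than once does not increase treewidth.
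\end{proof}

\section{Blowing up star forests}\label{sec:stars}

For $m\ge 2$ we define forests $F_1,\dots,F_{m+1}$ on the vertex set $\mathbb Z_{2m}$. Each component is a star with a specified center.
\begin{itemize}
\item For $1\le i\le m$, the forest $F_i$ has two stars. Their centers are $i$ and $i+m$, and the star with center $c$ has the leaves $c+1,\dots,c+m-1$.
\item The forest $F_{m+1}$ has $m$ stars. For $1\le i\le m$, one of them has the center $i$ and the single leaf $i+m$.
\end{itemize}

\begin{lem}\label{lem:stars}
These forests have the following properties.
\begin{enumerate}[(i)]
\item In each forest, every vertex belongs to exactly one star.
\item Any two distinct vertices are the center and a leaf of some star.
\item Every vertex is the center of some star and a leaf of some star.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) is immediate from the definition. Every $a\in\mathbb Z_{2m}$ is the center of a star with leaves $a+1,\dots,a+m-1$, and so it is a leaf of the corresponding star with center $a-1$. This proves (iii). It also proves (ii) for pairs whose difference is not $m$, and the remaining pairs are the stars of $F_{m+1}$.
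\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=d-1$ and $s=\Delta-1$. For $1\le i\le d$, choose in $T_i$ pairwise disjoint closed intervals $J_S$ of positive length, one for each star $S$ of $F_i$.

The edges of $H$ are indexed by the pairs $(a,j)\in\mathbb Z_{2m}\times\{1,\dots,s\}$. To define the part of the edge $(a,j)$ in $T_i$, let $S$ be the star of $F_i$ that contains $a$.
\begin{itemize}
\item If $a$ is the center of $S$, the part is the whole interval $J_S$.
\item If $a$ is a leaf of $S$, the part is one point of $J_S$. Different pairs $(a,j)$ receive different points.
\end{itemize}
Every $a$ is a leaf of some star, so the $2ms$ edges are distinct.

A point of $J_S$ lies in the $s$ edges that belong to the center of $S$, and in at most one further edge. Some points of $J_S$ do lie in a further edge, and points outside the intervals $J_S$ lie in none. Hence $\Delta(H)=s+1=\Delta$.

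Next consider two edges $(a,j)$ and $(b,j')$. If $a=b$, then by Lemma~\ref{lem:stars}(iii) there is a star $S$ with center $a$, and both edges contain $J_S$. If $a\ne b$, then by Lemma~\ref{lem:stars}(ii) there is a star $S$ in which one of $a,b$ is the center and the other is a leaf. One of the two edges contains $J_S$ and the other contains a point of $J_S$. Thus $H$ is intersecting, and
\[ \chi_e(H)=|H|=2ms=(2d-2)(\Delta-1). \]
The bound on $\tau^*(H)$ follows from~\eqref{eq:count}.
\end{proof}

\section{The core $C_\theta(\mu)$ of a measure on a tree}\label{sec:core}

Let $T$ be a tree and let $\lambda$ be its length measure, so that $\lambda(T)=1$. Let $\cp(T)$ be the set of Borel probability measures $\mu$ on $T$ with $\mu\ge\lambda/7$. We put $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$, where $A$ ranges over the Borel sets.

\begin{definition}
For $\mu\in\cp(T)$ and $1/2\le\theta<1$, let
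\[ C_\theta(\mu)=\{p\in T:\ \mu(B)\le\theta\text{ for every branch $B$ at $p$}\}. \]
\end{definition}

\begin{lem}\label{lem:subtree}
The set $C_\theta(\mu)$ is a subtree. It is contained in every branch, at any point, whose measure exceeds $\theta$.
\end{lem}

\begin{proof}
Let $\ck$ be the family of subtrees of measure greater than $\theta$. If $p\notin K$ for some $K\in\ck$, then $K$ lies in one branch at $p$, so $p\notin C_\theta(\mu)$. Conversely, let $B$ be a branch at $p$ with $\mu(B)>\theta$. For small $\delta>0$, the points of $B$ at distance at least $\delta$ from $p$ form a member of $\ck$, which lies in $B$ and misses $p$. This proves that $C_\theta(\mu)=\bigcap\ck$, and it also proves the second assertion.

Since $\theta\ge 1/2$, any two members of $\ck$ meet. The Helly property of subtrees and compactness show that $\bigcap\ck$ is non-empty. An intersection of subtrees is closed and connected.
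\end{proof}

\begin{lem}\label{lem:shape}
Let $\mu\in\cp(T)$.
\begin{enumerate}[(i)]
\item $C_{1/2}(\mu)$ is a single point.
\item $C_{2/3}(\mu)$ is an arc $[u,u']$, possibly with $u=u'$, and every component of $T\setminus\{u,u'\}$ has measure at most $1/3$.
\end{enumerate}
\end{lem}

\begin{proof}
For distinct points $p,q$, write $B(p,q)$ for the branch at $p$ that contains $q$. The sets $B(p,q)$ and $B(q,p)$ cover $T$. Their intersection is the component of $T\setminus\{p,q\}$ that contains $(p,q)$, and it has positive measure. Hence
\begin{equation}\label{eq:middle}
0<\mu\big(B(p,q)\cap B(q,p)\big)=\mu\big(B(p,q)\big)+\mu\big(B(q,p)\big)-1.
\end{equation}
If both $p$ and $q$ were in $C_{1/2}(\mu)$, the right side would be at most $0$. This proves (i).

Let $C=C_{2/3}(\mu)$. If $C$ is not an arc or a point, then it contains points $p_1,p_2,p_3$ in three different branches at some point $z$. The three sets $T\setminus B(p_i,z)$ are pairwise disjoint, and each has measure at least $1/3$. None of them meets $(z,p_1)$, which has positive measure, a contradiction. So $C=[u,u']$.

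If $u\ne u'$, then by~\eqref{eq:middle} the component of $T\setminus\{u,u'\}$ containing $(u,u')$ has measure at most $2/3+2/3-1=1/3$. Every other component is a branch $B$ at $u$ or at $u'$ that is disjoint from $C$. Say that it is a branch at $u$, and suppose that $\mu(B)>1/3$. Choose $y\in B$ in the interior of an edge of $T$, so close to $u$ that the branch $B'$ at $y$ not containing $u$ still has measure greater than $1/3$. Then $\mu(B')\le\mu(B)\le 2/3$, and the only other branch at $y$ has measure less than $2/3$. Hence $y\in C$, contrary to $B\cap C=\emptyset$.
\end{proof}

We write $c(\mu)$ for the point in (i), and $Z(\mu)=\{u,u'\}$ for the set of at most two points in (ii).

\begin{lem}\label{lem:continuous}
The point $c(\mu)$ and the set $Z(\mu)$ depend continuously on $\mu\in\cp(T)$, where sets are compared in the Hausdorff metric.
\end{lem}

\begin{proof}
Let $\delta=\|\mu-\mu'\|$. We first show that the Hausdorff distance between $C_\theta(\mu)$ and $C_\theta(\mu')$ is at most $7\delta$. Let $p\in C_\theta(\mu)$, let $p'$ be the point of $C_\theta(\mu')$ nearest to $p$, and assume $p\ne p'$. Take $y\in(p,p')$. Since $y\notin C_\theta(\mu')$, some branch at $y$ has $\mu'$-measure greater than $\theta$. By Lemma~\ref{lem:subtree} this branch is $B(y,p')$. The branch $B(p,p')$ contains the disjoint sets $B(y,p')$ and $(p,y)$, so
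\[ \theta\ge\mu\big(B(p,p')\big)\ge\mu'\big(B(p,p')\big)-\delta>\theta+\frac{\dist(p,y)}7-\delta. \]
Letting $y$ tend to $p'$ gives $\dist(p,p')\le 7\delta$. The roles of $\mu$ and $\mu'$ are symmetric, so the bound follows. In particular $c$ is continuous.

It remains to compare the ends of two arcs $[u,u']$ and $[v,v']$ whose Hausdorff distance is at most $h$. Choose $z,z'\in[v,v']$ within distance $h$ of $u,u'$, respectively. Then
\[ \dist(v,v')\le\dist(u,u')+2h\le\dist(z,z')+4h. \]
So each of $z,z'$ is within $4h$ of an end of $[v,v']$, and each of $u,u'$ is within $5h$ of $\{v,v'\}$. By symmetry, the Hausdorff distance between $Z(\mu)$ and $Z(\mu')$ is at most $35\delta$.
\end{proof}

\section{Covering intersecting $3$-trees}\label{sec:cover}

Gy\'arf\'as and Lehel~\cite{gyarfaslehel} showed that four points cover any intersecting hypergraph of separated $3$-intervals. We need a version for trees that also says where the points lie. The proof follows the fixed point approach of Tardos~\cite{tardos} and Kaiser~\cite{kaiser}, which Berger~\cite{berger} extended to trees.

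\begin{thm}\label{thm:four}
Every intersecting hypergraph $H$ of separated $3$-trees has a cover consisting of one point of $T_1$, one point of $T_2$ and at most two points of $T_3$.
\end{thm}

\begin{proof}
Suppose that there is no such cover. For $e\in H$ and $1\le i\le 3$, fix a point $p_i(e)\in e_i$. Let $\Sigma$ be the simplex of probability vectors $x=(x_e)_{e\in H}$. For $x\in\Sigma$ define $\mu_i^x\in\cp(T_i)$ by
\[ \mu_i^x=\frac67\sum_{e\in H}x_e\,\delta_{p_i(e)}+\frac17\lambda_i, \]
where $\delta_p$ is the unit mass at $p$ and $\lambda_i$ is the length measure of $T_i$. Put
\[ g_e(x)=\min\Big(\dist\big(c(\mu_1^x),e_1\big),\ \dist\big(c(\mu_2^x),e_2\big),\ \dist\big(Z(\mu_3^x),e_3\big)\Big). \]
By Lemma~\ref{lem:continuous} every $g_e$ is continuous. The points $c(\mu_1^x)$, $c(\mu_2^x)$ and those of $Z(\mu_3^x)$ do not cover $H$, and subtrees are closed, so $\sum_e g_e(x)>0$ for every $x$. By Brouwer's theorem there is $x\in\Sigma$ with
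\[ x_e=\frac{g_e(x)}{\sum_{f\in H}g_f(x)}\qquad\text{for all }e\in H. \]
Fix this $x$ and let $H'=\{e\in H: x_e>0\}$.

Call the branches of $T_1$ at $c(\mu_1^x)$ \emph{rows}, the branches of $T_2$ at $c(\mu_2^x)$ \emph{columns}, and the components of $T_3\setminus Z(\mu_3^x)$ \emph{layers}. Every $e\in H'$ has $g_e(x)>0$. Hence $e_1$ lies in one row, $e_2$ in one column and $e_3$ in one layer, and we say that $e$ belongs to these. Since $H$ is intersecting, any two edges of $H'$ share a row, a column or a layer.

The \emph{weight} of a row, column or layer is the sum of $x_e$ over the edges $e\in H'$ that belong to it. The weight is at most $7/6$ times the measure. By Lemma~\ref{lem:shape},
\begin{equation}\label{eq:weights}
\text{rows and columns have weight at most }\tfrac7{12},\quad\text{and layers have weight at most }\tfrac7{18}.
\end{equation}

\begin{claim}\label{claim:two}
Either one row or one column, together with one layer, contains all the edges of $H'$, or two layers do.
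\end{claim}

Given the claim, \eqref{eq:weights} yields
\[ 1=\sum_{e\in H'}x_e\le\max\Big(\frac7{12}+\frac7{18},\ \frac7{18}+\frac7{18}\Big)=\frac{35}{36}, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:two}]
View the edges of $H'$ as the edges of a bipartite multigraph between rows and columns. If every two of them share a row or a column, then they form a star, so they all belong to one row or all belong to one column.

Otherwise there are $e,f\in H'$ with different rows and different columns. They share a layer $L$. An edge of $H'$ outside $L$ shares a row or a column with each of $e$ and $f$. So it is of one of two kinds: it has the row of $e$ and the column of $f$, or it has the row of $f$ and the column of $e$.

If at most one kind occurs, then $L$ and one row contain all of $H'$. Suppose that both kinds occur. Any two edges of different kinds have different rows and different columns, so they share a layer. Therefore all the edges outside $L$ belong to one layer.
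\end{proof}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:many}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $s=\lceil n/(2r-2)\rceil$. Theorem~\ref{thm:main}, with $d=r$ and $\Delta=s+1$, gives an intersecting hypergraph with $(2r-2)s\ge n$ edges. Keep $n$ of them. By Observation~\ref{obs:translate}(ii), $K_n$ decomposes into $r$ graphs of treewidth at most $s$, so $f_r(n)\le rs$.

For the lower bound, recall that a graph of treewidth $k$ on $n$ vertices has at most $kn-k(k+1)/2$ edges. Let $K$ be the sum of the treewidths in a decomposition of $K_n$ into $r$ graphs. Summing the edge bounds and using the Cauchy--Schwarz inequality, we get
\[ \frac{n(n-1)}2\le Kn-\frac{K^2}{2r}. \]
In particular $K\ge (n-1)/2$, and substituting this in the quadratic term gives
\[ K\ge\frac{n-1}2+\frac{(n-1)^2}{8rn}\ge\Big(\frac12+\frac1{8r}\Big)n-1. \qedhere \]
\end{proof}

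\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $K_n=G_1\cup G_2\cup G_3$ with $\tw(G_i)\le k_i$, where for the moment we allow $k_i=0$. Take the hypergraph given by Observation~\ref{obs:translate}(i) and the cover given by Theorem~\ref{thm:four}. Counting the edges through the points of the cover gives
\begin{equation}\label{eq:four}
n\le (k_1+1)+(k_2+1)+2(k_3+1).
\end{equation}
This is the upper bound on $N$.

For the lower bound on $N$, apply Theorem~\ref{thm:main} with $d=3$ and $\Delta=k_3+1$. By Observation~\ref{obs:translate}(ii), $K_{4k_3}$ is the union of three graphs of treewidth at most $k_3$. For $i=1,2$ add $k_i-k_3$ new vertices, one at a time. Each is joined in $G_i$ to all the vertices already present, and gets no edges in the other two graphs at that step. Such a step increases $\tw(G_i)$ by at most one and leaves the other two treewidths unchanged. The resulting complete graph has
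\[ 4k_3+(k_1-k_3)+(k_2-k_3)=k_1+k_2+2k_3 \]
vertices.

Finally, in any decomposition of $K_n$ into three graphs, let $k_i=\tw(G_i)$ and number the graphs so that $k_3$ is the smallest. Then~\eqref{eq:four} gives $n\le\frac43(k_1+k_2+k_3)+4$, so $f_3(n)\ge\frac34n-3$. The bound $f_3(n)\le 3\lceil n/4\rceil$ is the case $r=3$ of Theorem~\ref{thm:many}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:four} is tight even fractionally: the supremum of $\tau^*(H)$ over intersecting hypergraphs of separated $3$-trees is $4$, and it is approached by $3$-intervals.
\end{remark}

\begin{proof}
Theorem~\ref{thm:four} gives $\tau^*\le\tau\le 4$. The hypergraphs of Theorem~\ref{thm:main} with $d=3$ have $\tau^*\ge 4-4/\Delta$.
\end{proof}

We have not determined the exact optimal factors in~\eqref{eq:alon} and~\eqref{eq:greedy}. For $d\ge 3$ they lie between $2d-2$ and $2d$. For $d=2$, the first inequality of Conjecture~\ref{conj:akz} holds by the theorem of Tardos, and our results do not decide the second.

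\end{document}
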